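# A short proof that the Daugavet property implies the polynomial Daugavet property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dantas, Martín and Perreau proved that Shvidkoy's density lemma for spaces with the Daugavet property holds in the weak polynomial topology. They deduced that the Daugavet property is equivalent to its polynomial version. We derive their theorem directly from the rank-one Daugavet equation, using Taylor's formula and the convexity of one function of a real variable. A variant of the argument extends the theorem from polynomials to all Fréchet differentiable functions.

## 1. Introduction

Let $X\neq\{0\}$ be a real or complex Banach space with closed unit ball $B$. Polynomials are continuous and not necessarily homogeneous. For a bounded map $P$ on $B$, put $\|P\|=\sup_{w\in B}\|P(w)\|$.

The space $X$ has the *Daugavet property* if
$$\|\mathrm{Id}+T\|=1+\|T\|$$
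for every bounded rank-one linear operator $T\colon X\to X$. It has the *polynomial Daugavet property* if the same equation holds for every weakly compact polynomial $P\colon X\to X$, that is, every polynomial with $P(B)$ relatively weakly compact.

### Previous results

The polynomial property was introduced by Choi, García, Maestre and Martín [4], who showed that it coincides with the linear one for $C(K)$-spaces. The same was later proved for, among others, $L_1(\mu)$-spaces [12], $L_1$-preduals [13], and $C^*$-algebras and JB$^*$-triples [3]. Dantas, Martín and Perreau settled the general case [5, Theorem 2.1 and Corollary 2.4]. We state their theorem for an arbitrary vector $x$; they take $\|x\|=1$.

**Theorem 1.** *Let $X$ have the Daugavet property, and let $x\in X$ and $y\in B$. For any scalar polynomials $p_1,\dots,p_m$ on $X$ there is a sequence $(w_n)$ in $B$ such that*
$$\|x+w_n\|\to\|x\|+1\qquad\text{and}\qquad p_j(w_n)\to p_j(y)\quad(1\le j\le m).$$
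*Consequently, there is a net $(y_\alpha)$ in $B$ with $\|x+y_\alpha\|\to\|x\|+1$ that converges to $y$ in the weak polynomial topology, meaning that $p(y_\alpha)\to p(y)$ for every scalar polynomial $p$.*

**Corollary 2.** *The Daugavet property is equivalent to the polynomial Daugavet property.*

The proof in [5] is the only earlier one I know of. It has three layers.

1. It starts from Shvidkoy's lemma [14], the corresponding statement for the weak topology. That lemma rests on Bourgain's lemma about convex combinations of slices.
2. It applies Shvidkoy's lemma inductively to choose $y_1,\dots,y_N$. The induction controls $\|x+\sum y_i\|$ and all mixed values $F(y_{i_1},\dots,y_{i_k},y,\dots,y)$, with $i_1<\dots<i_k$, of the associated symmetric multilinear forms.
3. It passes to the mean of the $y_i$ by a combinatorial estimate of Davie and Gamelin [6].

### What is new

Section 2 proves Theorem 1 from the definition, without any of these three layers. There is no induction, and no result about Daugavet spaces is quoted. Shvidkoy's weak density statement comes out as the case of degree one.

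The idea is to combine the polynomials into one penalty function $f$ and consider
$$V(s)=\sup_{w\in B}\bigl(\|x+sw\|+f(w)\bigr).$$
The Daugavet equation, applied to the single functional $f'(w)$, shows that this convex function has slope one.

Section 3 deduces Corollary 2. Section 4, which is not needed for either result, proves an extension to Fréchet differentiable functions that appears to be new. It also recovers the other two density theorems of [5].

Two classical ideas lie behind the proof. Moving slightly towards a point that maximizes the linearization is the conditional gradient step of Frank and Wolfe [9]. Playing a rough norm against a differentiable function is familiar from the work of Leach and Whitfield [11].

## 2. Proof of Theorem 1

We first reword the definition. This is the usual slice formulation from [10], and we include its proof.

**Lemma.** *Let $X$ have the Daugavet property. Let $u\in X$, let $r>0$, and let $\ell\colon X\to\mathbb R$ be continuous and real-linear. Then there are $z_n\in B$ with*
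$$\|u+rz_n\|\to\|u\|+r\qquad\text{and}\qquad \ell(z_n)\to\|\ell\|.$$

*Proof.* A sequence that works for some nonzero $u$ also works for $u=0$, and likewise for $\ell$. After scaling, we may therefore assume that $u\ne0$, $r=1$ and $\ell=\operatorname{Re}\varphi$, where $\varphi\in X^*$ has norm one.

The Daugavet equation gives $z_n\in B$ with $\|z_n+\varphi(z_n)u\|\to1+\|u\|$. Multiplying $z_n$ by a scalar of modulus one, we may assume $\varphi(z_n)\geq0$. The triangle inequality forces $\varphi(z_n)\to1$, and both assertions follow. ∎

*Proof of Theorem 1.* Put
$$f(w)=-\sum_{j=1}^m|p_j(w)-p_j(y)|^2 .$$
Then $f\le0$ and $f(y)=0$. The function $f$ is a polynomial on $X$ regarded as a real space, so its second derivative is bounded on $B$. By Taylor's formula there is a constant $C$ such that
$$f\bigl((1-t)w+tz\bigr)\ \ge\ f(w)+t\,f'(w)(z-w)-Ct^2\qquad(w,z\in B,\ 0\le t\le1).\tag{1}$$

Define
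$$V(s)=\sup_{w\in B}\bigl(\|x+sw\|+f(w)\bigr)\qquad(0\le s\le1).$$
As a supremum of convex 1-Lipschitz functions of $s$, the function $V$ is convex and 1-Lipschitz. Also $V(0)=\|x\|$.

Fix $s,t\in(0,1)$ and $w\in B$. Take $(z_n)$ from the Lemma with
$$u=x+(s-st)w,\qquad r=st,\qquad \ell=f'(w).$$
The points $v_n=(1-t)w+tz_n$ lie in $B$ and satisfy $x+sv_n=u+rz_n$. Moreover, $\ell(z_n-w)\to\|\ell\|-\ell(w)\ge0$. Hence, by (1),
$$V(s)\ \ge\ \liminf_n\bigl(\|x+sv_n\|+f(v_n)\bigr)\ \ge\ \|x+(s-st)w\|+st+f(w)-Ct^2 .$$
Taking the supremum over $w\in B$ gives $V(s)\ge V(s-st)+st-Ct^2$. By convexity,
$$\frac{V(1)-V(s)}{1-s}\ \ge\ \frac{V(s)-V(s-st)}{st}\ \ge\ 1-\frac{Ct}{s}.\tag{2}$$
Let $t\to0$ and then $s\to0$. We obtain $V(1)\ge\|x\|+1$.

On $B$ we have $\|x+w\|\le\|x\|+1$ and $f(w)\le0$. So any maximizing sequence $(w_n)$ for $V(1)$ satisfies $\|x+w_n\|\to\|x\|+1$ and $f(w_n)\to0$. This is the first assertion.

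For the net, use the indices $\alpha=(F,k)$, where $F$ is a finite set of scalar polynomials and $k\in\mathbb N$, directed by inclusion and the usual order. By the first assertion we can choose $y_\alpha\in B$ with $\|x+y_\alpha\|>\|x\|+1-1/k$ and $|p(y_\alpha)-p(y)|<1/k$ for all $p\in F$. ∎

## 3. Proof of Corollary 2

Rank-one operators are weakly compact polynomials, so the polynomial property implies the linear one. Conversely, let $X$ have the Daugavet property. Only the inequality $\|\mathrm{Id}+P\|\ge1+\|P\|$ needs proof.

First let $P(w)=p(w)x_0$ be a rank-one polynomial. For $y\in B$, apply Theorem 1 with $x=P(y)$ and the polynomial $p$. Then $P(w_n)\to P(y)$, so
$$\|w_n+P(w_n)\|\to1+\|P(y)\|.$$
Taking the supremum over $y$ gives the inequality.

The rank-one case is known to imply the weakly compact case [4, Theorem 1.1], and [5] relies on that reduction. For completeness, here is the standard argument (compare [4, 10]). It uses two classical facts:

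- The closed convex hull of a relatively weakly compact set is weakly compact (Krein).
- A weakly compact convex set is the closed convex hull of its strongly exposed points (Lindenstrauss and Troyanski; see [2]).

Let $P$ be weakly compact, let $K=\overline{\operatorname{conv}}\,P(B)$, and let $\varepsilon>0$. Choose a strongly exposed point $x$ of $K$ with $\|x\|>\|P\|-\varepsilon$. It lies in a slice
$$S=\{v\in K:\operatorname{Re}\psi(v)>a\},\qquad \psi\in X^*,\ a\in\mathbb R,$$
of diameter less than $\varepsilon$. Since $K=\overline{\operatorname{conv}}\,P(B)$, there is $y\in B$ with $P(y)\in S$.

Apply Theorem 1 to $x$, $y$ and the polynomial $\psi\circ P$. For large $n$ we have $P(w_n)\in S$, so $\|P(w_n)-x\|<\varepsilon$. Therefore
$$\|\mathrm{Id}+P\|\ \ge\ \lim_n\|w_n+x\|-\varepsilon\ >\ 1+\|P\|-2\varepsilon .\qquad∎$$

## 4. Further consequences of the method

### 4.1. Daugavet centers

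A norm-one operator $G\colon X\to Y$ between Banach spaces is a *Daugavet center* [1] if $\|G+T\|=1+\|T\|$ for every rank-one operator $T\colon X\to Y$.

For such a $G$, the Lemma holds with the same proof for $u\in Y$ and $\|u+rGz_n\|$. The proof of Theorem 1 then applies with $x\in Y$ and
$$V(s)=\sup_{w\in B}\bigl(\|x+sGw\|+f(w)\bigr).$$
It gives the same conclusion with $\|x+Gw_n\|\to\|x\|+1$. Section 3 then yields $\|G+P\|=1+\|P\|$ for all weakly compact polynomials $P\colon X\to Y$. These are the results of [5, §2.2].

### 4.2. Fréchet differentiable functions

Call a scalar function $f$ on $B$ *Fréchet differentiable* if for every $w\in B$ there is a continuous real-linear map $f'(w)$ such that
$$f(v)=f(w)+f'(w)(v-w)+o(\|v-w\|)\qquad\text{as }v\to w\text{ in }B.$$
The map $w\mapsto f'(w)$ need not be continuous or bounded.

**Theorem 3.** *Let $X$ have the Daugavet property, let $x\in X$, and let $f\colon B\to\mathbb R$ be Fréchet differentiable and bounded above. Then*
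$$\sup_{w\in B}\bigl(\|x+w\|+f(w)\bigr)=\|x\|+1+\sup_Bf .\tag{3}$$

We replace the uniform estimate (1) by Ekeland's principle [8], in the following form. If $g\colon B\to\mathbb R$ is continuous and bounded above, $y\in B$ and $\eta>0$, then there is $w\in B$ with $g(w)\ge g(y)$ and $g(v)\le g(w)+\eta\|v-w\|$ for all $v\in B$.

*Proof.* The inequality $\le$ is clear. Fix $y\in B$ and $s\in(0,1)$. Let $w$ be given by Ekeland's principle for $g(v)=\|x+sv\|+f(v)$ and $\eta=s^2$. Put $h(\lambda)=\|x+\lambda w\|$.

For $t\in(0,1)$, choose $z_n$ and $v_n$ as in the proof of Theorem 1. Since $\|v_n-w\|\le2t$, the remainder in the expansion of $f(v_n)$ at $w$ is $o(t)$, uniformly in $n$. Thus
$$h(s-st)+st+f(w)-o(t)\ \le\ \liminf_n g(v_n)\ \le\ h(s)+f(w)+2s^2t .$$
Divide by $st$ and let $t\to0$. The convex function $h$ then has left derivative at least $1-2s$ at $s$. Therefore
$$\|x+w\|+f(w)\ \ge\ g(w)+(1-s)(1-2s)\ \ge\ \|x\|-s+f(y)+(1-s)(1-2s).$$
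The last expression is thus a lower bound for the left side of (3). Let $s\to0$ and take the supremum over $y$. ∎

Taking $f=-\sum_j|p_j-p_j(y)|^2$ shows that Theorem 1 holds for arbitrary Fréchet differentiable scalar functions $p_j$ on $B$. The argument of Section 3 then gives the following.

**Corollary 4.** *Let $X$ have the Daugavet property. Suppose that $P\colon B\to X$ has relatively weakly compact range and that $\psi\circ P$ is Fréchet differentiable for every $\psi\in X^*$. Then $\|\mathrm{Id}+P\|=1+\|P\|$.*

Gâteaux differentiability does not suffice in Theorem 3. The real space $C[0,1]$ is separable, so it has an equivalent Gâteaux smooth norm $|\cdot|$ (see [7, Chapter II]). For $f(w)=-|w|^2$ and $x=0$, identity (3) would give a sequence with $|w_n|\to0$ and $\|w_n\|\to1$, which is impossible.

### 4.3. The weak operator Daugavet property

For a finite set $A\subset B$, a point $x'\in B$ and $\varepsilon>0$, let $\operatorname{OF}(A;x',\varepsilon)$ be the set of $z\in B$ for which some operator $T$ on $X$ satisfies
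$$\|T\|\le1,\qquad \|Ta-a\|<\varepsilon\quad(a\in A),\qquad \|Tz-x'\|<\varepsilon .$$
The space $X$ has the *weak operator Daugavet property* if every such set meets every slice of $B$. The property is from [13], and we use its formulation in [5].

**Theorem 5** ([5, §2.3]). *If $X$ has the weak operator Daugavet property, then every set $\operatorname{OF}(A;x',\varepsilon)$ is dense in $B$ for the weak polynomial topology.*

*Proof.* Given $y\in B$ and scalar polynomials $p_1,\dots,p_m$, take $f$ and $C$ as in Section 2. Fix $0<\delta<\varepsilon/2$. Let $\mathcal T$ be the set of operators $T$ with $\|T\|\le1$ and $\|Ta-a\|<\delta$ for all $a\in A\cup\{x'\}$. It contains $\mathrm{Id}$. The function
$$V(s)=\sup\{f(w)-s\|Tw-x'\|:\ w\in B,\ T\in\mathcal T\}$$
is convex and 2-Lipschitz on $[0,1]$, and $V(0)=0$.

Fix $s,t\in(0,1)$, $w\in B$ and $T\in\mathcal T$. The hypothesis provides $z_n\in B$ and operators $R_n$ with $\|R_n\|\le1$ such that
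$$f'(w)(z_n)\to\|f'(w)\|,\qquad R_nz_n\to x',\qquad R_na\to a\quad(a\in A\cup\{x',w\}).$$
For large $n$ we have $TR_n\in\mathcal T$. With $v_n=(1-t)w+tz_n$, we also have $TR_nv_n\to(1-t)Tw+tTx'$. Testing $V(s)$ at $(v_n,TR_n)$ and using (1), we get
$$V(s)\ \ge\ f(w)-(s-st)\|Tw-x'\|-st\delta-Ct^2 .$$
Hence $V(s)\ge V(s-st)-st\delta-Ct^2$. As in (2), this gives $V(1)\ge-\delta$.

So there are $w\in B$ and $T\in\mathcal T$ with
$$\sum_j|p_j(w)-p_j(y)|^2+\|Tw-x'\|<2\delta .$$
This $w$ belongs to $\operatorname{OF}(A;x',\varepsilon)$, and $\delta$ can be taken arbitrarily small. ∎
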